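# Minimax rates for high-dimensional additive regression with arbitrary overlap and arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax $L_2$ risks are derived for sums of $k$ Hölder smooth components, each involving a few of $p$ predictors. Yang and Tokdar studied this model when each predictor enters a bounded number of components and the design density is bounded uniformly in $p$. We first drop the bound on overlap. Two new terms appear in the risk, and either can change its polynomial order. We then drop all assumptions on the design as well. For $\alpha$-smooth, $d$-variate components, the worst-case risk is determined up to constants throughout the range where it is bounded. Its dependence on $k$ changes at $d=2\alpha$, where a logarithmic factor appears whose power depends on the parity of $d$.

## 1. Introduction

Consider the regression model
$$Y=f(X_1,\dots,X_p)+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2),$$
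with $n$ observations and a large number $p$ of predictors. Smoothness alone gives the squared risk $n^{-2\alpha/(2\alpha+p)}$ [1], so further structure is needed. A flexible choice is model M3 of Yang and Tokdar [2], in which $f$ is a sum of $k$ components and component $s$ is an $\alpha_s$-smooth function of $d_s$ unknown predictors. Their Theorem 3.1 gives a rate of the form
$$\sum_{s=1}^k n^{-2\alpha_s/(2\alpha_s+d_s)}+\frac{k\log p}{n}\tag{1.1}$$
under two restrictions.

- **R1.** Each predictor occurs in at most $\bar d$ components, with $\bar d$ fixed.
- **R2.** The joint density of all $p$ predictors is bounded uniformly in $p$.

R1 excludes a predictor that modifies the effects of many others. R2 forces the predictors to be nearly independent: it excludes, for example, a stationary Gaussian-copula autoregression with any fixed nonzero correlation. We determine what becomes of (1.1) without these restrictions.

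In Theorem 3.1 we remove R1, with constants free of $\bar d$. For components of a common type, the bounds match up to constants when $p$ is polynomial in $n$, and up to a power of $\log(e\bar d)$ for all $p$. In Theorem 4.1 we remove both R1 and R2, and the bounds match up to constants in every case.

Section 2 fixes notation. Section 3 reviews earlier work and treats overlap, and Section 4 treats arbitrary designs. The theorems are proved in Section 5, using the auxiliary results of Section 6.

## 2. Notation

The observations $(X^i,Y^i)$ are IID, with $X^i\sim Q$ on $[0,1]^p$. Write $\|\cdot\|_Q$ for the $L_2(Q)$ norm and $\|\cdot\|$ for the Lebesgue $L_2$ norm. Let $C_1^{\alpha,d}$ be the unit Hölder ball on $[0,1]^d$. As in [2], for integer $\alpha$ the derivatives of order $\alpha-1$ are Lipschitz.

A *structure* is a family $(b_s)_{s\in I}$, $I\subset\{1,\dots,k\}$, of distinct subsets of $\{1,\dots,p\}$ such that $|b_s|=d_s$ and each predictor lies in at most $\bar d$ of the sets. We take $\bar d\le k$, so $\bar d=k$ means no restriction. Let $\Sigma$ consist of all functions
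$$f(x)=\sum_{s\in I}\lambda_sf_s(x_{b_s}),\qquad f_s\in C_1^{\alpha_s,d_s},\qquad \int f\,dx=0,$$
over all structures. When $p\ge\sum_sd_s$, this is the class $\Sigma_A^{p,k,\bar d}(\lambda,\alpha,d)$ of [2]. The minimax risk is
$$r_n^2(Q)=\inf_{\hat f}\sup_{f\in\Sigma}E\|\hat f-f\|_Q^2 .$$

Put $D=\max_sd_s$ and $\underline\alpha=\min_s\alpha_s$. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, may depend on $D$, $\sigma$, the extreme values of $\alpha_s$ and $\lambda_s$, and the density bounds of Section 3. They never depend on $n,p,k$ or $\bar d$. The risk is monotone in $\lambda_s$ and $\sigma$, and homogeneous in them jointly, so we take $\lambda_s=\sigma=1$.

Let $E_j$ denote integration over $x_j$. The ANOVA terms of $f$ are $f_T=\prod_{j\in T}(1-E_j)\prod_{j\notin T}E_jf$. They are Lebesgue orthogonal and sum to $f$.

## 3. Minimax risks for overlapping components

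### 3.1. A brief overview of existing results

Raskutti, Wainwright and Yu [3] obtain a rate of the form (1.1) for univariate components and independent predictors. Dalalyan, Ingster and Tsybakov [4] allow interactions in the white noise model. They assume $\|\sum_sf_s\|^2\le C_*\sum_s\|f_s\|^2$ with $C_*$ fixed, which plays the role of R1. Bhattacharya, Fan and Mukherjee [5] allow overlap, but require vanishing marginals of the components, a bounded joint density and a fixed bound on $\|f\|_\infty$.

Tan and Zhang [6] allow dependent designs and overlapping blocks under a compatibility condition. Without that condition, their random-design bound for $k$ bounded univariate Sobolev components is of order $k^2\sqrt{\log p/n}$.

Recently, Ferrere, Gamboa and Loubes [7] found minimax rates for additive models under unknown dependent designs, with joint density bounded above and below uniformly in the dimension. They list relaxing these bounds, and covering sparsity and interactions, as open directions. I am not aware of earlier matching bounds for growing overlap, or for growing $k$ under arbitrary designs.

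### 3.2. New results under a bounded design density

**Assumption Q.** $Q$ has a density satisfying $0<\underline q\le q\le\bar q$ on $[0,1]^p$.

In [2] the lower bound on $q$ is required only on a subcube. A proper subcube of fixed side has probability exponentially small in $p$, and we impose the bound on the whole cube instead.

For a nonempty set $G$ of components and $j\ge1$, define
$$\tau_j(G)=\min_{0<w\le1}\max\Big\{\frac1{nw^j},\ \Big(\sum_{s\in G}w^{\alpha_s}\Big)^2\Big\}.$$
The two expressions are equal at the minimizer $w_j(G)$. Let $B_n$ be the maximum of $\sum_i\tau_j(G_i)$ over $1\le j<D$ and over families of disjoint sets $G_i\subset\{s:d_s>j\}$ with $|G_i|\le\bar d$. Put
$$A_n=\sum_sn^{-2\alpha_s/(2\alpha_s+d_s)},\qquad \rho=\frac{\log(n\vee p)}n,\qquad \psi_n=A_n+B_n+k\rho,$$
$$H_n=k(\bar d\rho)^\vartheta,\qquad \vartheta=1+\frac{2\underline\alpha}{D-1}.$$
If $D=1$, set $B_n=H_n=0$ and $\vartheta=1$.

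**Theorem 3.1.** *Let Assumption Q hold and let $p\ge\sum_sd_s$. There is $c_0>0$ such that, whenever $\psi_n\log(e\bar d)\le c_0$,*
$$c\,\psi_n\le r_n^2(Q)\le C(\psi_n+H_n).$$
*The upper bound is attained by an estimator that uses $Q$ only through $\underline q$ and $\bar q$. If $\alpha_s\equiv\alpha$ and $d_s\equiv d\ge2$, then also*
$$r_n^2(Q)\ge c\,H_n/\log^\vartheta(e\bar d).$$

**Remark 3.2.** We have $B_n\le\bar d^{\,2}A_n$ and $H_n\le\bar dk\rho$, so bounded $\bar d$ recovers (1.1). Some growth condition is necessary, here and in [2]. Indeed, take $k=n^2$, $\bar d=1$, $p=\sum_sd_s$ and linear components with random signs. The data carry information at most $\frac n2\log(1+k)=o(k)$ about the signs. By Fano's inequality the risk is then of order $k$, whereas (1.1) is $o(k)$.

**Remark 3.3.** For a common type $(\alpha,d)$ with $d\ge2$, we have $\tau_j(G)=n^{-1}(n|G|^2)^{j/(2\alpha+j)}$. Hence
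$$\frac{\psi_n+H_n}k\asymp n^{-\frac{2\alpha}{2\alpha+d}}+\bar d^{\,\frac{d-1-2\alpha}{d-1+2\alpha}}\,n^{-\frac{2\alpha}{2\alpha+d-1}}+\rho+(\bar d\rho)^{1+\frac{2\alpha}{d-1}}.$$
The second term arises because components sharing $d-1$ predictors can add up to one function of norm $\bar d$. For $\alpha=1$, $d=5$, $\bar d=k$ and polynomial $p$, the rate is $k^{4/3}n^{-1/3}$ when $n^{1/7}\le k\le n^{1/4}/\log n$, in place of $kn^{-2/7}$.

The fourth term arises because shared predictors can switch on many interactions within a small region, where few observations are available to identify them. For $\alpha=1$, $d=2$, $\bar d=k=n^{0.21}$ and $\log p=n^{0.7}$, the risk is $n^{-0.06}$ up to logarithms, whereas (1.1) is $n^{-0.09}$.

**Remark 3.4.** For a common type, $A_n\le1$ gives $\bar d\le n^{2\alpha/(2\alpha+d)}$. If $\log p\lesssim\log n$, it follows that $\bar d\rho\lesssim n^{-d/(2\alpha+d)}\log n$. Since $d\vartheta>2\alpha$, we get $H_n\lesssim A_n$, and so $r_n^2\asymp\psi_n$ at every level of overlap. When $H_n$ dominates, I do not close the logarithmic gap in the theorem. For mixed types, no lower bound involving $H_n$ is claimed.

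## 4. Minimax risks under an arbitrary design

Let $\alpha_s\equiv\alpha$, $d_s\equiv d$ and $M=\binom pd$. Assume only that some structure with all $k$ components exists. Define
$$\kappa(k)=\begin{cases}k,&d<2\alpha,\\ k\sqrt{\log(ek)},&d=2\alpha,\ d\text{ even},\\ k\log(ek),&d=2\alpha,\ d\text{ odd},\\ k^{2d/(2\alpha+d)},&d>2\alpha,\end{cases}$$
and
$$\psi_n^*=\kappa(k)\,n^{-\frac{2\alpha}{2\alpha+d}}+\frac{k^2\log(eM/k)}n .$$

**Theorem 4.1.** *For all $n,p,k,\bar d$ as above, with suprema over all probability measures $Q$ on $[0,1]^p$,*
$$\sup_Qr_n^2(Q)\ge c\min(\psi_n^*,1).$$
*If $\psi_n^*\le1$, there is an estimator, not depending on $Q$, such that*
$$\sup_Q\sup_{f\in\Sigma}E\|\hat f-f\|_Q^2\le C\psi_n^*.$$

**Remark 4.2.** The worst-case rate does not depend on $\bar d$, and knowing $Q$ does not improve it. If $d<2\alpha$ and $k\log(eM/k)\lesssim n^{d/(2\alpha+d)}$, the rate $kn^{-2\alpha/(2\alpha+d)}$ holds with no design condition at all. For the ordinary additive model with $p=k$ and $\alpha>1/2$, the rate is $kn^{-2\alpha/(2\alpha+1)}+k^2/n$. For Lipschitz pairwise interactions, the first term is $k\sqrt{\log(ek)/n}$.

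**Remark 4.3.** If the components have a bounded number $m$ of types $(\alpha,d)$, the rate is the sum of $\psi_n^*$ over the types. The lower bound follows by keeping one type. For the upper bound, use in Section 5.3 the product of the priors and the sum of the predictors, with step sizes divided by $m$, and add the inequalities (5.8).

The estimators in both theorems use the parameters of $\Sigma$. No claim of adaptivity or computational efficiency is made.

## 5. Proofs of the main results

### 5.1. Upper bound in Theorem 3.1

We improve a pilot estimate repeatedly by Frank–Wolfe type updates, estimating each gradient by medians of means. Note that $k\le n$, and that $n$ is large when $c_0$ is small.

**Step 1: a sieve.** Let $P_l$ be the orthogonal projection onto tensor products of piecewise polynomials of degree $\lceil\max_s\alpha_s\rceil$ on dyadic intervals of length $2^{-l}$. These projections are nested and commute with every $E_j$. By Taylor's theorem, for $u=f_s(x_{b_s})$ and $T\subset b_s$,
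$$\|P_lu_T\|_\infty\le C,\qquad \|u_T-P_lu_T\|_\infty\le C2^{-l\alpha_s}.\tag{5.1}$$
The functions of $x_T$ in the range of $P_l$ form a space $V_{T,l}$. It has an orthonormal basis whose squares sum to at most $C2^{l|T|}$.

Given $f\in\Sigma$ and its structure, put $G_T=\{s:T\subset b_s\}$. Below, $T$ ranges over nonempty sets with $G_T\ne\emptyset$. Let $l(T)$ be the least $l\ge0$ with $2^{-l}\le w_{|T|}(G_T)$, and set $f^\circ=\sum_TP_{l(T)}f_T$. Then
$$\|f-f^\circ\|^2+\frac1n\sum_T2^{l(T)|T|}\le C\sum_T\tau_{|T|}(G_T)\le C\psi_n.\tag{5.2}$$

The first inequality follows from (5.1) and orthogonality. For the second, note that $\tau_j(G_1\cup\dots\cup G_r)\le r^2\max_i\tau_j(G_i)$, as is seen by using the smallest of the minimizers. At most one $s\in G_T$ has $b_s=T$, and these singletons contribute at most $A_n$ in total. Split the rest of $G_T$ according to the positions that $T$ occupies in the ordered set $b_s$. There are at most $2^D$ patterns. For a fixed pattern, the pieces belonging to different $T$ are disjoint, so they contribute at most $B_n$.

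Choose a finite set $\mathcal S$ of functions $f^\circ$ such that every $f\in\Sigma$ is within distance $C\psi_n^{1/2}$ of $\mathcal S$.

**Step 2: estimating the gradient.** Let $h$ be a fixed sum of centered bounded functions, each of at most $D$ predictors. Put $g=f-h$ and $R=Y-h(X)$. Split $m$ fresh observations into $K$ blocks, where $K$ is odd and of size $C\log(n\vee p)$. Let $\operatorname{MOM}$ denote the median of the block means, and define
$$\hat I(\phi)=\sum_T\operatorname{MOM}\{R\,\phi_T(X)\}.$$
We claim that for each $\delta>0$ there is $C_\delta$ with the following property. If $C_\delta n\psi_n\le m\le n$, then with probability at least $1-n^{-4}$, for all $\phi\in\mathcal S-\mathcal S$,
$$|\hat I(\phi)-\langle\phi,g\rangle_Q|\le\delta(\|\phi\|^2+\|g\|^2)+C_\delta\Psi_m,\qquad \Psi_m=(n/m)^\vartheta(\psi_n+H_n).\tag{5.3}$$

Write $r=K/m$. Apply Lemma 6.1 to all $V_{T,l}$ with $|T|\le D$ and $l\le C\log n$, and take a union bound. Each $\phi$ has $O(k)$ nonzero terms, and $\phi_T\in V_{T,l_T}$ with $\sum_T2^{l_T|T|}\le Cn\psi_n$. By Cauchy–Schwarz, the left side of (5.3) is at most
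$$C\|\phi\|(1+\|g\|)\sqrt{n\psi_n/m}+C\sqrt r\sum_T\|\phi_Tg\|.\tag{5.4}$$

For $S\subset T$, put
$$\omega_{T,S}^2=\sup_{x_S}\int\phi_T^2\,dx_{T\setminus S},\qquad v_S=\sum_{T'\supset S}\|g_{T'}\|^2 .$$
Group the terms $g_{T'}$ according to $S=T'\cap T$. Under Lebesgue measure, each group is conditionally independent of $\phi_T$ given $x_S$. Therefore
$$\|\phi_Tg\|\le\sum_{S\subset T}\omega_{T,S}\sqrt{v_S}.$$
The contribution of $S=\emptyset$ is $\|\phi_T\|\|g\|$, which is absorbed by the first term of (5.4). Since $\sum_Sv_S\le2^D\|g\|^2$, the remaining contribution is at most
$$C\|g\|\Big(r\sum_{S\neq\emptyset}\Omega_S^2\Big)^{1/2},\qquad \Omega_S=\sum_{T\supset S}\omega_{T,S}.\tag{5.5}$$

Let $m_S$ count the components, in the two structures defining $\phi$, whose sets contain $S$. Then $m_S\le2\bar d$, $\sum_Sm_S\le Ck$ and $\sum_{T\supset S}m_T\le2^Dm_S$. If $|S|=D$, then $m_S\le2$ and $\Omega_S\le C$, so these sets contribute $O(kr)$ to $r\sum_S\Omega_S^2$.

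For $|S|<D$ and any $i\ge0$, split $\phi_T=P_i\phi_T+(1-P_i)\phi_T$. Use the bound on the squared basis functions in the variables $x_S$ for the first part, and (5.1) for the second. This gives
$$\omega_{T,S}\le C\big(2^{i|S|/2}\|\phi_T\|+m_T2^{-i\underline\alpha}\big),$$
and hence
$$\Omega_S^2\le C\bar d\Big(2^{i|S|}\sum_{T\supset S}\|\phi_T\|^2+m_S2^{-2i\underline\alpha}\Big).$$
For a small $\epsilon>0$, choose the largest $i$ with $2^{i|S|}\bar dr\le\epsilon^2$. It exists because $\bar dr\le Cn\psi_n/m$. Summing over $S$,
$$r\sum_{S\ne\emptyset}\Omega_S^2\le C\epsilon^2\|\phi\|^2+C_\epsilon k(\bar dr)^\vartheta+Ckr\le C\epsilon^2\|\phi\|^2+C_\epsilon\Psi_m.$$
Now (5.3) follows from (5.4), (5.5) and $2xy\le tx^2+y^2/t$.

**Step 3: one update.** Put $\gamma=\underline q/\bar q$ and
$$F(u)=\underline q\|u-h\|^2-2\langle u-h,g\rangle_Q.$$
Expanding the square gives
$$\|f-h-\gamma(u-h)\|_Q^2\le\|g\|_Q^2+\gamma F(u).$$
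Let $u^*$ minimize $F$ over $\mathcal S$. Since $F(u)\le\|u-f\|_Q^2-\|g\|_Q^2$, we have $F(u^*)\le C\psi_n-\|g\|_Q^2$. Also $F(u)\ge\frac12\underline q\|u-h\|^2-C\|g\|^2$, so
$$\|u-u^*\|^2\le C\{F(u)-F(u^*)+\|g\|^2+\psi_n\},\qquad u\in\mathcal S.$$

Estimate $F(u)-F(u')$ by
$$\hat F(u,u')=\underline q(\|u-h\|^2-\|u'-h\|^2)-2\hat I(u-u'),$$
and let $\hat u$ minimize $\max_{u'\in\mathcal S}\hat F(u,u')$ over $\mathcal S$. For small $\delta$, (5.3) shows that the errors of $\hat F(u,u^*)$ and $\hat F(u^*,u)$ are at most
$$\tfrac12\{F(u)-F(u^*)\}+\Delta,\qquad \Delta=C\delta\|g\|^2+C_\delta\Psi_m.$$
Thus $\max_{u'}\hat F(u^*,u')\le\Delta$, whence $\hat F(\hat u,u^*)\le\Delta$ and $F(\hat u)\le F(u^*)+4\Delta$. Fixing $\delta$ small enough, the update $h_+=h+\gamma(\hat u-h)$ satisfies
$$\|f-h_+\|_Q^2\le(1-\gamma/2)\|f-h\|_Q^2+C\Psi_m.\tag{5.6}$$

**Step 4: iteration.** Start from the pilot of Lemma 6.2 and make $t_0=\lceil C\log(e\bar d/\psi_n)\rceil$ updates. The $t$th update from the end uses
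$$m_t=\lceil n/(10t^2)+C_\delta n\psi_n\rceil$$
fresh observations. The hypothesis makes $t_0\psi_n$ small, so $\sum_tm_t\le n/2$. By (5.6), the final squared error is at most
$$C\bar d^{\,5}(1-\gamma/2)^{t_0}+C\sum_{t\ge1}(1-\gamma/2)^{t-1}t^{2\vartheta}(\psi_n+H_n)\le C(\psi_n+H_n),$$
except with probability $t_0n^{-4}+e^{-cn}$. The loss is always $O(k^2)$, so the exceptional event contributes $O(1/n)$. ∎

### 5.2. Lower bounds in Theorem 3.1

We use the wavelets $\varphi_i$ described before Lemma 6.4.

**The terms $A_n$ and $B_n$.** Take a family attaining $B_n$. Give the components of each group $G$ a common set of $j$ predictors, and make all other predictors distinct. With $w=w_j(G)$, take the wavelets of one level $l$, $2^l\asymp1/w$, in the common predictors. Give them coefficients $\pm cn^{-1/2}$.

Divide this function among the $s\in G$ in proportion to $w^{\alpha_s}$. Component $s$ then has coefficients $\pm cw^{\alpha_s+j/2}$, so it lies in its Hölder ball. We obtain a hypercube in $\Sigma$ with $\asymp nB_n$ orthonormal directions. Neighboring vertices have Kullback–Leibler divergence at most $2\bar qc^2$, and Assouad's lemma [8] gives $r_n^2\gtrsim B_n$. Singleton groups with $j=d_s$ give $r_n^2\gtrsim A_n$.

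**The terms $k\rho$ and $H_n$.** If $p<n^3$, then $k\rho\lesssim A_n$, and Remark 3.4 covers $H_n$. Suppose therefore that $p\ge n^3$.

For each of $k'$ components, fix $d_s-1$ predictors. Draw the last predictor $v_s$ uniformly and independently from a private pool of $P=\lfloor p/(2k)\rfloor$ further predictors, so that $\log P\asymp\log p$. Set
$$f_v(x)=\sum_s\beta_s(x)(1-2x_{v_s}),$$
where $\beta_s$ depends on the fixed predictors and $\|\beta_s\|=\beta$ for all $s$. Then $\|f_v-f_{v'}\|^2=\frac23\beta^2\#\{s:v_s\ne v_s'\}$. By Fano's inequality for each $v_s$, the risk is $\gtrsim k'\beta^2$ provided $I(v;\text{data})\le\frac14k'\log P$. The Gaussian maximum entropy bound gives
$$I(v;\text{data})\le\frac n2E_Q\log\Big(1+\sum_s\beta_s^2\Big).$$
Taking $k'=k$, disjoint sets and $\beta_s\equiv c\sqrt\rho$ yields $r_n^2\gtrsim k\rho$.

For a common type, take $k'=\bar d\lfloor k/\bar d\rfloor$ components in groups of size $\bar d$. Each group shares its $d-1$ fixed predictors. Let $\beta_s$ be a smooth bump of height $cw^\alpha$ supported on $[0,w]^{d-1}$. If $Z$ counts the groups whose bump is nonzero at $X$, then
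$$\log\Big(1+\sum_s\beta_s^2\Big)\le Z\log(1+\bar d),\qquad E_QZ\le\bar q\,(k'/\bar d)\,w^{d-1}.$$
The information condition therefore holds with $w^{d-1}=c\bar d\rho/\log(e\bar d)$. Since $\beta^2\asymp w^{2\alpha+d-1}=(w^{d-1})^\vartheta$, the result follows. ∎

### 5.3. Upper bound in Theorem 4.1

We first denoise the responses sequentially, and then pass them to an online learner. This separation keeps the range of $f$, which is of order $k$, from multiplying the cost of the noise. Write $\Gamma(L)=\sqrt L$ if $\alpha$ is an integer and $\Gamma(L)=L$ otherwise.

**Step 1: truncation.** Choose $J\ge l_*\ge0$ with
$$2^{l_*}\asymp n^{1/(2\alpha+d)},\qquad 2^J\asymp(nk^2)^{1/(2\alpha+d)}.$$
Every $u\in C_1^{\alpha,d}$ extends to a periodic function on a larger cube, with Hölder norm at most $C$. Group the real trigonometric basis $(e_\nu)$ into dyadic levels $I_l$, with $|I_l|\le C2^{ld}$.

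By Jackson's theorem, the de la Vallée Poussin mean $u^J=\sum_{l\le J}\sum_{\nu\in I_l}\theta_\nu e_\nu$ satisfies
$$\|u-u^J\|_\infty\le C2^{-J\alpha},\qquad t_l^2:=2^{2l\alpha}\sum_{\nu\in I_l}\theta_\nu^2\le C.$$
For integer $\alpha$, Parseval's identity for the derivatives of order $\alpha$ also gives $\sum_lt_l^2\le C$. In either case, the sum of $t_l^2$ over any $L$ levels is at most $C\Gamma(L)^2/L$.

Add zero components so that $f$ uses a family $\mathcal B$ of exactly $k$ sets; overlap plays no role here. Truncating each component gives $f^J$ with $\|f-f^J\|_\infty^2\le Ck^22^{-2J\alpha}\le C\psi_n^*$.

**Step 2: denoising.** Let the prior $\Pi$ choose $k$ of the $M$ sets uniformly, and give their level-$l$ coefficients, $l\le J$, independent $N(0,w_l)$ laws. Apply Lemma 6.3 with the following $\Pi'$: the family is $\mathcal B$, and the coefficients are independent normals centered at those of $f^J$, with variances $w_l/(1+nw_l)$.

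The $e_\nu$ are bounded. The formula for the Gaussian Kullback–Leibler divergence therefore bounds $\sum_tE(\tilde Y^t-f(X^t))^2$ by a constant times
$$n\psi_n^*+k\log(eM/k)+k\max\sum_{l\le J}\Big\{\frac{t_l^22^{-2l\alpha}}{w_l}+2^{ld}\log(1+nw_l)\Big\},$$
where the maximum is over the components.

For $l\le l_*$, take $w_l=2^{-l(2\alpha+d)}$. These levels contribute at most $C\sum_{l\le l_*}2^{ld}(1+l_*-l)\lesssim n^{d/(2\alpha+d)}$ to the inner sum.

For $l>l_*$, take $w_l=\gamma n^{-1/2}2^{-l(\alpha+d/2)}$. These levels contribute at most
$$C\sqrt n\sum_{l_*<l\le J}2^{l(d/2-\alpha)}(t_l^2/\gamma+\gamma).$$
If $d\ne2\alpha$, take $\gamma=1$. The sum is geometric, and gives $O(n^{d/(2\alpha+d)})$ for $d<2\alpha$ and $O(2^{Jd}/k)$ for $d>2\alpha$. If $d=2\alpha$, there are $O(L)$ levels, where $L=\log(ek)$. Then $\gamma=\Gamma(L)/L$ gives $O(\sqrt n\,\Gamma(L))$. In all cases,
$$\sum_{t=1}^nE(\tilde Y^t-f(X^t))^2\le Cn\psi_n^*.\tag{5.7}$$

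**Step 3: online learning.** We combine projected gradient steps [9] with exponential weights [10]. A related layered scheme appears in [11].

Let $\mathcal C$ be the closed convex hull of the functions $u^J$. Its members are bounded by a constant $C_0$. Give its span the Hilbert norm
$$\|u\|_*^2=\sum_{l\le J}2^{l(\alpha+d/2)}\sum_{\nu\in I_l}\theta_\nu^2.$$
The reproducing kernel satisfies $\mathcal K(x,x)\le\Lambda:=C\sum_{l\le J}2^{l(d/2-\alpha)}$. Put $W^2=\Lambda\sup_{u\in\mathcal C}\|u\|_*^2$. By Step 1, $W$ is at most a constant times $1$, $\Gamma(J+1)$ or $2^{J(d/2-\alpha)}$, according as $d<2\alpha$, $d=2\alpha$ or $d>2\alpha$.

For every $d$-set $T$, start with $u_{T,1}=0$ and $\pi_{T,1}=1/M$. At time $t$, put
$$\hat f_t(x)=k\sum_T\pi_{T,t}u_{T,t}(x_T),\qquad R_t=\tilde Y^t-\hat f_t(X^t).$$
With $\eta_1=1/(2k\Lambda)$ and $\eta_2=1/(2kC_0^2)$, update by
$$u_{T,t+1}=\operatorname{Proj}_{\mathcal C}\{u_{T,t}+\eta_1R_t\mathcal K(X_T^t,\cdot)\},\qquad \pi_{T,t+1}\propto\pi_{T,t}\,e^{\eta_2R_tu_{T,t}(X^t_T)}.$$

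Telescoping $\|u-u_{T,t}\|_*^2$ gives, for $u\in\mathcal C$,
$$\sum_tR_t(u-u_{T,t})(X_T^t)\le\frac{\|u\|_*^2}{2\eta_1}+\frac{\eta_1\Lambda}2\sum_tR_t^2.$$
Telescoping the divergence from the uniform law on $\mathcal B$ to $\pi_{\cdot,t}$, and using Hoeffding's lemma, gives
$$\sum_tR_t\Big\{\frac1k\sum_{T\in\mathcal B}u_{T,t}(X_T^t)-\frac1k\hat f_t(X^t)\Big\}\le\frac{\log(M/k)}{\eta_2}+\frac{\eta_2C_0^2}2\sum_tR_t^2.$$
Sum the first inequality over the $k$ components and add $k$ times the second:
$$\sum_tR_t(f^J-\hat f_t)(X^t)\le\frac12\sum_tR_t^2+Ck^2\{W^2+\log(M/k)\}.\tag{5.8}$$
Put $\Delta_t=\tilde Y^t-f^J(X^t)$, so that $(f^J-\hat f_t)(X^t)=R_t-\Delta_t$. Using $R_t\Delta_t\le R_t^2/4+\Delta_t^2$, we obtain
$$\sum_tR_t^2\le4\sum_t\Delta_t^2+Ck^2\{W^2+\log(M/k)\}.$$

The function $\hat f_t$ is independent of $X^t$. By (5.7) and convexity, $\hat f=n^{-1}\sum_t\hat f_t$ therefore satisfies
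$$E\|\hat f-f\|_Q^2\le C(\psi_n^*+k^2W^2/n).$$

It remains to check that $k^2W^2/n\lesssim\psi_n^*$. This is immediate for $d<2\alpha$. For $d>2\alpha$, and for $d=2\alpha$ with $k\ge n^{1/4}$, the term is $\lesssim(\psi_n^*)^2\le\psi_n^*$. For $d=2\alpha$ with $k<n^{1/4}$, it is $\lesssim k^2\log^2(en)/n\lesssim k/\sqrt n$. ∎

### 5.4. Lower bound in Theorem 4.1

**The first term.** The design will be uniform on $N$ random points. Choose $N$ and a set $\mathcal L$ of consecutive wavelet levels, all at least $l_{\min}$, as follows.

- If $d<2\alpha$, use one level with $2^l\asymp n^{1/(2\alpha+d)}$, and take $N=k2^{ld}$.
- If $d>2\alpha$, use one level with $2^l\asymp(nk^2)^{1/(2\alpha+d)}$, and take $N=2^{ld}$.
- If $d=2\alpha$, take $N=\lceil\kappa(k)\sqrt n\rceil$. Use $1+\lfloor d^{-1}\log_2k\rfloor$ levels, the first having $2^{ld}\asymp N/k$.

Let $a_i$ and $\Theta$ be as in Lemma 6.4, and put $S=\sum_ia_i$ and $\delta=kS/\sqrt N$. We have
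$$S\asymp\gamma\sum_{l\in\mathcal L}2^{l(d/2-\alpha)},\qquad \sum_ia_i^2\lesssim2^{-2\alpha\min\mathcal L}.$$
In each case, substitution gives
$$\delta^2\asymp\frac Nn\asymp\kappa(k)n^{-\frac{2\alpha}{2\alpha+d}},\quad k\sum_ia_i^2\lesssim\delta^2,\quad \sum_i\varphi_i^2\lesssim N,\quad \sum_ia_i\varphi_i^2\lesssim S.\tag{5.9}$$

Fix a structure with $k$ sets. Draw $z_1,\dots,z_N$ uniformly from $[0,1]^p$, and let $Q$ be their empirical measure. Draw independent standard normals $\xi_1,\dots,\xi_N$, and regard $\xi$ as a function on these points. For each set $T$ in the structure, define
$$Z_{T,i}=N^{-1/2}\sum_m\xi_m\varphi_i(z_{m,T}),\qquad \theta_T=\arg\max_{\theta\in\Theta}\Big\{\langle\theta,Z_T\rangle-\frac12\sum_i\frac{\theta_i^2}{a_i}\Big\}.$$
Let $f=\sum_{T,i}\theta_{T,i}\varphi_i(x_T)$, which belongs to $\Sigma$. We show that
$$E\langle f,\xi\rangle_Q\ge c\delta,\qquad E\|f\|_Q^2\le C\delta^2.\tag{5.10}$$

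Given $z$, the vector $Z_T$ has the law of $G^{1/2}\eta$, where $G$ is the empirical Gram matrix of the $\varphi_i$ and $\eta$ is standard normal. We have $EG_{ii}=1$ and, by (5.9),
$$E(G^2)_{ii}\le1+N^{-1}\sup\sum_{i'}\varphi_{i'}^2\le C.$$
Hölder's inequality for the spectral measure gives
$$1=EG_{ii}\le\{E(G^{1/2})_{ii}\}^{2/3}\{E(G^2)_{ii}\}^{1/3},$$
so $E(G^{1/2})_{ii}\ge c$. The vector $\theta^*(\eta)$ of Lemma 6.4 thus satisfies $E\langle\theta^*,G^{1/2}\eta\rangle\ge c_1S$ for some constant $0<c_1\le1$.

Testing the maximum at $c_1\theta^*\in\Theta$ shows that its expectation is at least $c_1^2S/2$. Hence $E\langle\theta_T,Z_T\rangle\ge c_1^2S/2$. Since $\langle f,\xi\rangle_Q=N^{-1/2}\sum_T\langle\theta_T,Z_T\rangle$, the first part of (5.10) follows.

For the second part, define $f^-$ by deleting the summand $m=1$ from every $Z_T$. This function is independent of $z_1$. Wavelets on distinct sets $T$ are orthogonal, so
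$$Ef^-(z_1)^2\le k\sum_ia_i^2.$$
The vector $\theta_T$ is the projection of $(a_iZ_{T,i})_i$ onto the convex set $\Theta$ in the norm $(\sum_i\theta_i^2/a_i)^{1/2}$. Projections are nonexpansive, so Cauchy–Schwarz gives
$$|f(z_1)-f^-(z_1)|\le k|\xi_1|N^{-1/2}\sup\sum_ia_i\varphi_i^2\le C|\xi_1|\delta.$$
Together with (5.9) and exchangeability, this proves (5.10).

Now use $tf$ as the regression function, for a small constant $t\in(0,1]$. Let $\hat f$ and $\bar\xi$ be the posterior means of $tf$ and $\xi$, given $z$ and the data. Suppose that
$$E\|\hat f-tf\|_Q^2\le(ct\delta/2)^2,$$
with $c$ from (5.10). Then $E\langle\hat f,\bar\xi\rangle_Q=E\langle\hat f,\xi\rangle_Q\ge ct\delta/2$ and $E\|\hat f\|_Q^2\le Ct^2\delta^2$. It follows that $E\|\bar\xi\|_Q^2\ge c_2$, where $c_2>0$ does not depend on $t$.

Independence of the $\xi_m$ and the Gaussian maximum entropy bound give
$$I(\xi;\text{data}\mid z)\ge-\frac12\sum_m\log(1-E\bar\xi_m^2)\ge c_2N/2.$$
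On the other hand,
$$I(\xi;\text{data}\mid z)\le\frac n2t^2E\|f\|_Q^2\le Ct^2N.$$
These bounds contradict each other for small $t$. Thus, for some $z$, the Bayes risk is $\gtrsim\delta^2$.

**The second term.** Let $P=2^a$ be the largest power of two with $dP\le p$, and put
$$m=\min\{n,\ a,\ \lfloor\log_2(P^d/k)\rfloor\}.$$
Suppose first that $m\ge1$. Then $m\asymp\min\{n,\log(eM/k)\}$. Index $d$ disjoint groups of predictors by $\mathbb F_2^a$. For $1\le i\le m$, let $z_i$ be the point at which the predictor indexed by $u$ equals the $i$th bit of $u$, and unused predictors equal $0$. Give each $z_i$ mass $1/(2n)$, and put the remaining mass at $(\frac12,\dots,\frac12)$.

Let $d\ge2$ and $\omega\in\mathbb F_2^m$. Consider the $d$-sets $(u^1,\dots,u^d)$, with one predictor from each group, such that $u^1+u^2$ begins with $\omega$. There are $P^d2^{-m}\ge k$ such sets. Under simultaneous translation of all the $u^j$, they split into orbits of $P$ pairwise disjoint sets.

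Feasibility gives $k\le p\bar d/d\le2P\bar d$. Filling one orbit at a time, we can therefore select $\lceil k/2\rceil$ of these sets with overlap at most $\bar d$. Let $f_\omega$ be the sum of $c(1-2x_{u^1})(1-2x_{u^2})$ over the selected sets. For $d=1$, sum $c(1-2x_u)$ over $\lceil k/2\rceil$ predictors $u$ beginning with $\omega$.

In both cases $f_\omega\in\Sigma$, it vanishes at the center, and $f_\omega(z_i)=c\lceil k/2\rceil(-1)^{\omega_i}$. Each $z_i$ is absent from the sample with probability at least $1/2$. Under the uniform prior on $\omega$, the data then carry no information about $\omega_i$. The Bayes risk is therefore $\gtrsim k^2m/n$.

If $m<1$, then $\log(eM/k)\le C$. Use the single rare point $(0,\dots,0)$ and the two functions $\pm c\sum_s(1-2x_{j_s})$, where $j_s\in b_s$ for a fixed structure with $k$ sets. The same argument gives $k^2/n$. ∎

## 6. Auxiliary results

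The first lemma is a form of the usual uniform median-of-means bound; see [12].

**Lemma 6.1.** *Let $V$ have a Lebesgue orthonormal basis whose squares sum to at most $N$. Given $m\ge K$ IID copies of $(X,R)$, with probability at least $1-e^{-K/8}$, all $\phi\in V$ satisfy*
$$|\operatorname{MOM}(R\phi)-ER\phi|\le C\Big\{\|\phi\|\sqrt{N\,ER^2/m}+\sqrt{K\,E(R^2\phi^2)/m}\Big\}.$$

*Proof.* Use blocks of size $\lfloor m/K\rfloor$. By homogeneity, restrict to those $\phi$ for which the expression in braces is at most one. Let $U_b(\phi)$ be the centered mean in block $b$. Then $EU_b(\phi)^2\le2$. For independent random signs $\epsilon_b$, expansion in the basis gives
$$E\sup_\phi\Big|K^{-1}\sum_b\epsilon_bU_b(\phi)\Big|\le\sqrt2.$$
Put $\chi(x)=\min\{1,(2|x|/t-1)_+\}$. Chebyshev's inequality, symmetrization and contraction give
$$E\sup_\phi K^{-1}\sum_b\chi(U_b(\phi))\le8/t^2+C/t<1/4$$
for a large constant $t$. By the bounded differences inequality, the supremum is below $1/2$ with probability at least $1-e^{-K/8}$. On that event, for every $\phi$, more than half of the blocks have $|U_b(\phi)|<t$. ∎

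**Lemma 6.2.** *Under the hypotheses of Theorem 3.1, there is an estimator $h$, based on $\lfloor n/2\rfloor$ observations, such that $\|h-f\|^2\le C\bar d^{\,5}$ with probability at least $1-e^{-cn}$. It is a sum of at most $k$ centered, uniformly bounded functions of at most $D$ predictors.*

*Proof.* The ball $C_1^{\alpha,d}$ has sup-norm $\epsilon$-entropy $O(\epsilon^{-d/\alpha})$ [13]. Cover the ball for component $s$ at radius $n^{-\alpha_s/(2\alpha_s+d_s)}$, center the covering functions, and add them over all structures. This gives a set $\mathcal S_0$ with $\log|\mathcal S_0|\le Cn\psi_n$. Centered errors on disjoint sets are orthogonal, so, as in [2, Lemma 6.5], some $u_0\in\mathcal S_0$ has $\|u_0-f\|^2\le C\bar dA_n\le C\bar d$.

For $u\in\mathcal S_0$, put $g=f-u$. Each nonzero term $g_T$ is bounded by $C\bar d$, and its set meets those of at most $C\bar d$ other terms. Expand $\int g^4$ over quadruples of sets, according to their intersection graph.

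- A quadruple with an isolated set contributes zero.
- Quadruples forming two separate pairs contribute at most $3\|g\|^4$ in total.
- A connected quadruple contributes at most $C\bar d^{\,2}(\|g_{T_1}\|^2+\|g_{T_2}\|^2)$, and each set lies in $O(\bar d^{\,3})$ connected quadruples.

Hence $\int g^4\le3\|g\|^4+C\bar d^{\,5}\|g\|^2$.

If $\|g\|^2\ge\bar d^{\,5}$, the Paley–Zygmund inequality, Assumption Q and symmetry of the noise give $P(|Y-u(X)|\ge\|g\|/2)\ge2c_1$ for a constant $c_1>0$. For $t=C\bar d^{\,5/2}$ with $C$ large, Chebyshev's inequality gives $P(|Y-u_0(X)|\ge t)\le c_1$.

Let $h\in\mathcal S_0$ minimize the number of residuals of absolute value at least $t$. Hoeffding's inequality and a union bound show that $\|h-f\|\le2t$ with the stated probability, provided $c_0$ is small. ∎

The next lemma applies an exponential inequality of the kind used by Zhang [14], one observation at a time. The posterior includes the current response. This is why no bound on the range of the functions is needed.

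**Lemma 6.3.** *For a prior $\Pi$ on functions, let*
$$\Pi_t(du)\propto\exp\Big\{-\frac14\sum_{i\le t}(Y^i-u(X^i))^2\Big\}\Pi(du),\qquad \tilde Y^t=\int u(X^t)\,\Pi_t(du).$$
*For every $Q$ and every probability measure $\Pi'$,*
$$\sum_{t=1}^nE(\tilde Y^t-f(X^t))^2\le2n\int\|u-f\|_Q^2\,\Pi'(du)+8\,\mathrm{KL}(\Pi'\|\Pi).$$

*Proof.* Put $\Delta_t=u(X^t)-f(X^t)$, $\ell_t=(\Delta_t^2-2\varepsilon_t\Delta_t)/4$ and $Z_t=\int e^{-\ell_t}d\Pi_{t-1}$. Integrating over $\varepsilon_t$ gives
$$1=E\int e^{-\ell_t+\Delta_t^2/8}\,d\Pi_{t-1}=E\Big[Z_t\int e^{\Delta_t^2/8}\,d\Pi_t\Big].$$
Jensen's inequality then gives $E(\tilde Y^t-f(X^t))^2\le-8E\log Z_t$. Finally,
$$-\sum_t\log Z_t=-\log\int e^{-\sum_t\ell_t}d\Pi\le\int\sum_t\ell_t\,d\Pi'+\mathrm{KL}(\Pi'\|\Pi).$$
Taking expectations completes the proof. ∎

Fix a compactly supported orthonormal wavelet with more than $\max_s\alpha_s+1$ continuous derivatives [15]. At each level $l\ge l_{\min}$, retain $\asymp2^{ld}$ of its $d$-fold tensor products, with supports inside $[0,1]^d$ having disjoint interiors. Call these functions $\varphi_i$. They are orthonormal across all levels and integrate to zero in each variable. At level $l$, their derivatives of order $j$ are $O(2^{l(d/2+j)})$. In particular, a sum over a single level with coefficients at most $c2^{-l(\alpha+d/2)}$ lies in $C_1^{\alpha,d}$.

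The stopping argument in the last lemma comes from the Ajtai–Komlós–Tusnády lower bound for optimal matchings [16], as presented in [17].

**Lemma 6.4.** *Let $\mathcal L$ be a single level or, if $d=2\alpha$, a finite set of consecutive levels. Put $\gamma=|\mathcal L|^{-1/2}$ for integer $\alpha$, and $\gamma=1$ otherwise. For $i$ at level $l\in\mathcal L$, put $a_i=c\gamma2^{-l(\alpha+d/2)}$, with $c$ small. Define*
$$\Theta=\Big\{\theta:\ |\theta_i|\le a_i,\ \sum_i\theta_i\varphi_i\in C_1^{\alpha,d}\Big\}.$$
*For a standard normal vector $\eta$, there is $\theta^*(\eta)\in\Theta$ with $E\theta_i^*\eta_i\ge a_i/3$ and $E\theta_i^*\eta_{i'}=0$ for $i'\ne i$.*

*Proof.* For a single level, or for noninteger $\alpha$, take $\theta_i^*=a_i\operatorname{sgn}\eta_i$. In the latter case, the Hölder bound follows by splitting the levels at $2^{-l}\asymp|x-y|$ and summing two geometric series.

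For integer $\alpha$, proceed from coarse levels to fine ones. Let $F_l$ be the sum constructed before level $l$. Call an index $i$ at level $l$ *live* if $|\nabla^\alpha F_l|\le\sqrt c$ throughout the support of $\varphi_i$. Set
$$\theta_i^*=a_i\operatorname{sgn}(\eta_i)\,1\{i\text{ is live}\}.$$
By induction, the derivatives of order $\alpha$ never exceed $\sqrt c+Cc$. Lower derivatives are $O(c)$, by geometric summation. Hence $\theta^*\in\Theta$ for small $c$.

At a fixed point, $\nabla^\alpha F_l$ is a martingale in $l$, with second moment at most $Cc^2\gamma^2|\mathcal L|=Cc^2$. Its oscillation on the support of $\varphi_i$ is at most $Cc\sum_{l'<l}2^{l'-l}\le Cc$. By Chebyshev's inequality, $i$ is live with probability at least $1-Cc\ge1/2$.

Whether $i$ is live does not depend on $\eta_i$. Therefore $E\theta_i^*\eta_i\ge\frac12a_iE|\eta_i|\ge a_i/3$. Reversing the sign of $\eta_i$ shows that the other covariances vanish. ∎
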